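\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Majorana versus Dirac Dipole Moments with Any Number of Light Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solar data forbid a dipole moment signal in a next-generation $\nu_\mu$ scattering experiment if there are three Majorana neutrinos, and allow one if the neutrinos are Dirac fermions. We determine what happens for any number of light states. We compute the exact maximum of the effective moment of a neutrino beam at fixed solar moment $\mu_\odot$, for arbitrary mixing. For electron neutrinos, $\mu_e^2\le(N-1)\mu_\odot^2$ with $N$ Majorana states and $\mu_e^2\le n\mu_\odot^2$ with $n$ Dirac states, so reactor and solar measurements together count light fermions. For muon neutrinos, the XENONnT limit implies ceilings of $1.1\times10^{-11}\mu_B$ for three Majorana neutrinos and $3.25\times10^{-11}\mu_B$ for three Dirac neutrinos. A fourth Majorana state cannot raise the ceiling above $4.3\times10^{-11}\mu_B$, whatever its mixing, while a fifth can remove it. We also settle the open question of whether extra Majorana states can be told apart from Dirac neutrinos. Four Majorana neutrinos reproduce every scattering observable of any three-flavor Dirac dipole matrix. Generically, five are necessary and sufficient to reproduce pair production as well, and six to reproduce also the absence of conversion into antineutrinos.
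\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A neutrino electromagnetic dipole moment within reach of laboratory experiments would lie many orders of magnitude above the value induced by the weak interactions \cite{Fujikawa}. It could also carry information on the nature of the neutrino, because the dipole matrix of Majorana fermions is antisymmetric \cite{SV} while that of Dirac fermions is arbitrary. We describe both cases, with any number of light states, in Section~\ref{sec:matrix}.

Each scattering experiment measures one quadratic form in the dipole moments, which depends on the neutrino source \cite{BV,GS}. These forms, and two other probes, are discussed in Section~\ref{sec:obs}. The strongest laboratory limits come from solar neutrinos and are collected with our other inputs in Section~\ref{sec:input}.

Many analyses have converted such limits into constraints on the Lagrangian \cite{Grimus,Canas,Aristizabal}. De Gouv\^ea, Jusino S\'anchez, Machado and Tabrizi \cite{dG} did so for the full three-flavor Dirac and Majorana matrices. They found that a $\nu_\mu$ experiment sensitive to $2\times10^{-11}\mu_B$ could make a discovery in the Dirac case, but not in the Majorana case unless additional light neutrinos exist. They noted from parameter counting that five Majorana neutrinos resemble three Dirac neutrinos, and left open whether the two can be separated. Ternes and T\'ortola \cite{TT} later derived numerical limits on reactor and accelerator moments from solar data, for three Majorana neutrinos. Fr\`ere, Heeck and Mollet \cite{FHM} had found triangle inequalities among the $\nu_e$, $\nu_\mu$ and $\nu_\tau$ moments of three Majorana neutrinos, and pointed out that a single sterile state can violate them. Sterile states in the dipole matrix are also studied in \cite{Balantekin,Miranda}, and their potential to confuse the Dirac--Majorana question is stressed in \cite{Akhmedov}.

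In Section~\ref{sec:results} we go beyond this work in three ways. First, we obtain the optimal solar ceiling on the moment of a beam, for any number of Dirac or Majorana states and any mixing. Second, we find exactly which values of the observables can be produced by three active and any number of sterile Majorana neutrinos. This answers the question raised in \cite{dG}. Third, we extend the triangle inequalities to a necessary and sufficient test of the three-Majorana hypothesis that includes solar data. All results are analytic, and no new data are fitted. Section~\ref{sec:conc} contains our conclusions.

\section{The Dipole Moment Matrix of $N$ Light States}
\label{sec:matrix}

Consider $N$ neutral left-handed Weyl fields whose masses are negligible in the kinematics of all processes of interest. Their dipole interactions are
\begin{equation}
{\cal L}=\frac12\,\mu_{ij}\,\nu_i\sigma_{\kappa\lambda}\nu_jF^{\kappa\lambda}+{\rm H.c.},\qquad \mu^T=-\mu .
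\end{equation}
A theory of $N$ Majorana neutrinos allows any complex antisymmetric $\mu$. A theory of $n$ Dirac neutrinos has $N=2n$. There, the only nonzero entries connect $\nu^c_i$ to $\nu_j$, and they form an arbitrary $n\times n$ matrix $\mu^D$.

Separating the three active fields from the $n_s=N-3$ sterile ones,
\begin{equation}
\mu=\begin{pmatrix}A&-D^T\\ D&C\end{pmatrix},\qquad A_{ij}=\epsilon_{ijk}\Lambda_k ,
\label{eq:block}
\end{equation}
where $D$ is $n_s\times3$ and $C$ is antisymmetric. The vector $\Lambda$ is the usual parameterization of the active transition moments \cite{GS,Grimus}. Three Dirac neutrinos correspond to $n_s=3$, $A=C=0$ and $D=\mu^D$. We define
\begin{equation}
a\equiv\sum_{i<j}|A_{ij}|^2=\Lambda^\dagger\Lambda,\qquad c\equiv\sum_{i<j}|C_{ij}|^2 .
\end{equation}
Contracting two $\epsilon$ symbols gives
\begin{equation}
A^\dagger A=a\,\mathbf 1-\Lambda\Lambda^\dagger ,
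\label{eq:AA}
\end{equation}
which has eigenvalues $(a,a,0)$. A unitary change of active basis acts as $A\to W^TAW$ and $D\to DW$. It preserves the form of Eq.~(\ref{eq:block}) and the value of $a$.

\section{Observables Sensitive to the Dipole Moments}
\label{sec:obs}

For an incoming neutrino with density matrix $\rho$, the dipole contribution to electron scattering, summed over the outgoing neutrino, is \cite{VE,BV,GS}
\begin{equation}
\frac{d\sigma}{dE_R}=\frac{\pi\alpha^2}{m_e^2}\left(\frac1{E_R}-\frac1{E_\nu}\right)\frac{\mu_\rho^2}{\mu_B^2},
\qquad \mu_\rho^2=\Tr(\rho\,\mu^\dagger\mu).
\end{equation}
For antineutrinos both the state and the matrix are conjugated, so the same expression applies.

A beam in the pure state $u$ has $\mu_u^2=\|\mu u\|^2$. In the mass basis, a flavor state has $u_i=U^*_{\alpha i}$, where $U$ is the mixing matrix, and we call its moment $\mu_\alpha$. We write $w_i\equiv|u_i|^2$. Solar neutrinos are an incoherent mixture of mass eigenstates with probabilities $P_i$, so
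\begin{equation}
\mu_\odot^2=\sum_{i,j}P_j|\mu_{ij}|^2 .
\label{eq:sol}
\end{equation}
The quantity that controls the discovery potential of a beam is the ceiling
\begin{equation}
K\equiv\sup_{\mu}\ \mu_u^2/\mu_\odot^2 ,
\end{equation}
where the supremum runs over all dipole matrices allowed by a given hypothesis. We will find that $K$ depends on the beam only through the $w_i$. Our ceilings therefore hold at any baseline in vacuum and, by linearity, for partially decohered beams.

If active neutrinos do not oscillate into sterile ones, $\rho$ is supported on the active states. We then call the sterile states unmixed. Scattering depends only on the active block of $\mu^\dagger\mu$,
\begin{equation}
S=A^\dagger A+D^\dagger D,\qquad \mu_\rho^2=\Tr(\rho S),
\label{eq:S}
\end{equation}
whose eigenvalues we denote by $s_1\ge s_2\ge s_3\ge0$. For Dirac neutrinos, $S=\mu^{D\dagger}\mu^D$ is the matrix identified in \cite{dG}, and it can be any positive semidefinite matrix.

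All of $S$ is measurable in principle. An oscillated $\nu_e$ beam gives the off-diagonal elements, since the three oscillation frequencies differ and no $U_{ei}$ vanishes. The diagonal elements follow from $\Tr S=\mu_e^2+\mu_\mu^2+\mu_\tau^2$ and from solar measurements at two energies with different $P_1-P_2$.

Two other probes contain further information. Pair production by a timelike photon, as in plasmon decay \cite{Raffelt}, is proportional to
\begin{equation}
\mu_{\rm pair}^2=\sum_{i<j}|\mu_{ij}|^2=a+\Tr D^\dagger D+c=\Tr S-a+c ,
\label{eq:pair}
\end{equation}
where we used $\Tr S=2a+\Tr D^\dagger D$. A dipole interaction can also turn an active neutrino into an active antineutrino. The amplitude is given by $A$, so the rate summed over flavors measures $a$. Three Dirac neutrinos have $\mu_{\rm pair}^2=\Tr S$ and $a=0$.

\section{Experimental Input}
\label{sec:input}

To allow a direct comparison with \cite{dG}, we use the XENONnT limit \cite{XENON22} adopted there,
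\begin{equation}
\mu_\odot<\mu_0=6.3\times10^{-12}\mu_B\quad(90\%~{\rm C.L.}).
\end{equation}
A newer XENONnT data set \cite{XENON26} has been analyzed for electromagnetic properties in \cite{DeRomeri}. We do not use it. Our limits are proportional to $\mu_0$ and can be rescaled to any other solar result.

The direct 90\% C.L. limits are $\mu_e<2.9\times10^{-11}\mu_B$ \cite{GEMMA}, $\mu_\mu<6.8\times10^{-10}\mu_B$ \cite{LSND} and $\mu_\tau<3.9\times10^{-7}\mu_B$ \cite{DONUT}. Stellar cooling constrains $\mu_{\rm pair}$ at the level of $10^{-12}\mu_B$ \cite{Capozzi}. Like \cite{dG}, we set it aside and ask what laboratory data imply by themselves.

We also follow \cite{dG} in taking $P_i=|U_{ei}|^2$. This describes low-energy solar neutrinos when matter effects and spin precession are negligible and all oscillations average out. The general ceilings derived below hold for arbitrary $P_i$. With $\sin^2\theta_{12}=0.304$, $\sin^2\theta_{13}=0.0222$ and $\sin^2\theta_{23}=0.573$ \cite{NuFIT},
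\begin{align}
P=w^{(e)}&=(0.68055,\ 0.29725,\ 0.0222),\nonumber\\
w^{(\mu)}&=(0.1387+0.0678\cos\delta,\ 0.3011-0.0678\cos\delta,\ 0.5603),\label{eq:inputs}\\
w^{(\tau)}&=(0.1808-0.0678\cos\delta,\ 0.4017+0.0678\cos\delta,\ 0.4175).\nonumber
\end{align}
We keep the angles fixed and leave the CP phase $\delta$ free.

The statistical treatment is simple. Whenever the interval $[0,\mu_0]$ contains the true $\mu_\odot$, the interval $[0,\sqrt K\mu_0]$ contains the true $\mu_u$. Hence $\mu_u<\sqrt K\mu_0$ holds with at least the same confidence. When $K$ is attained, no stronger statement follows from the solar limit.

\section{Results: Present and Future}
\label{sec:results}

\subsection{Majorana Neutrinos}
\label{sec:maj}

Suppose that at most one $P_i$ vanishes. \emph{For $N$ Majorana neutrinos with arbitrary mixing, the ceiling $K_M$ is attained, and equals the largest eigenvalue of the real symmetric matrix}
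\begin{equation}
M_{ii}=\sum_{k\ne i}\frac{w_k}{P_i+P_k},\qquad
M_{ij}=-\frac{\sqrt{w_iw_j}}{P_i+P_j}\quad(i\ne j).
\label{eq:M}
\end{equation}

To see this, rephase the mass eigenstates so that $u_i=\sqrt{w_i}$. By antisymmetry, Eq.~(\ref{eq:sol}) reads $\mu_\odot^2=\sum_{i<j}(P_i+P_j)|\mu_{ij}|^2$. Also, $\mu_u$ is the maximum of $|v^T\mu u|$ over complex unit vectors $v$, and
\begin{equation}
v^T\mu u=\sum_{i<j}\mu_{ij}b_{ij},\qquad b_{ij}\equiv v_iu_j-v_ju_i .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
|v^T\mu u|^2\le\mu_\odot^2\sum_{i<j}\frac{|b_{ij}|^2}{P_i+P_j}=\mu_\odot^2\ v^\dagger Mv .
\label{eq:CS}
\end{equation}
Equality holds for $\mu_{ij}\propto b_{ij}^*/(P_i+P_j)$, which is an allowed antisymmetric matrix. Maximizing over $v$ proves the claim.

There is also a closed-form bound for every $N$. \emph{If the states are labeled so that $P_1\ge\dots\ge P_N$, then}
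\begin{equation}
K_M\le\sum_{i=1}^{N-2}\frac{w_i}{P_i+P_N}+\frac{w_{N-1}+w_N}{P_{N-1}+P_N},
\label{eq:merge}
\end{equation}
\emph{with equality when $w_N=0$.} In effect, antisymmetry merges the two states that are rarest in the solar flux.

To prove this, let $g_0=0$ and $g_i=1/(P_i+P_N)$ for $1\le i\le N-1$. The $g_i$ are nondecreasing, and $1/(P_i+P_j)\le g_i$ for $i<j$. Lagrange's identity gives
\begin{equation}
\sum_{k\le i<j}|b_{ij}|^2=\Big(\sum_{i\ge k}|v_i|^2\Big)\Big(\sum_{i\ge k}w_i\Big)-\Big|\sum_{i\ge k}v_iu_i\Big|^2\le\sum_{i\ge k}w_i .
\end{equation}
Therefore
\begin{equation}
v^\dagger Mv\le\sum_{i<j}g_i|b_{ij}|^2
=\sum_{k=1}^{N-1}(g_k-g_{k-1})\sum_{k\le i<j}|b_{ij}|^2
\le\sum_{k=1}^{N-1}(g_k-g_{k-1})\sum_{i\ge k}w_i .
\end{equation}
In the last expression $w_i$ has coefficient $g_{\min(i,N-1)}$, which is Eq.~(\ref{eq:merge}). If $w_N=0$, the right-hand side of Eq.~(\ref{eq:merge}) equals $M_{NN}$, so the bound is attained.

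\emph{Three states.} Since $Mu=0$, the other two eigenvalues of $M$ solve a quadratic equation. Define $r_i=1/(1-P_i)$, and let $j,k$ be the two indices different from $i$. The trace of $M$ is $\sum_iw_i(r_j+r_k)$. The principal minor that omits index $l$ is $w_l\sum_iw_ir_jr_k$. Hence $K_M$ is the larger root of
\begin{equation}
\sum_iw_i(K-r_j)(K-r_k)=0 .
\label{eq:quad}
\end{equation}
This is the root of $\sum_iw_i/(r_i-K)=0$ between $r_2$ and $r_1$. On that interval the sum increases with $K$, and it decreases when weight moves from $w_1$ to $w_2$. The ceiling is thus largest at $\cos\delta=-1$ for $\nu_\mu$ and at $\cos\delta=1$ for $\nu_\tau$. For these values,
\begin{align}
\nu_e:&\quad K^2-3K+2.041=0, & K_M&=1.96,\nonumber\\
\nu_\mu:&\quad K^2-4.256K+3.780=0, & K_M&=2.99,\\
\nu_\tau:&\quad K^2-4.127K+3.527=0, & K_M&=2.92.\nonumber
\end{align}
As a check, the input $\mu_\odot<7.5\times10^{-12}\mu_B$ of \cite{TT} gives $\mu_e<1.05\times10^{-11}\mu_B$. Their numerical fit gives $1.0\times10^{-11}\mu_B$.

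\emph{Four states.} Return to the usual labels, with $P_1,P_2\ge P_3$. Every pair of states contains at least one of $\nu_1,\nu_2,\nu_3$, so $P_i+P_j\ge P_3$. Since $\sum_{i<j}|b_{ij}|^2\le1$, Eq.~(\ref{eq:CS}) gives
\begin{equation}
K_M\le\frac1{|U_{e3}|^2}
\label{eq:four}
\end{equation}
for any beam and any mixing. If in addition $P_4\le P_1,P_2$, Eq.~(\ref{eq:merge}) gives the finer bound
\begin{equation}
K_M\le\frac{w_1}{P_1}+\frac{w_2}{P_2}+\frac{w_3+w_4}{P_3+P_4}.
\label{eq:fourfine}
\end{equation}
Solar data thus constrain every beam even when a fourth Majorana neutrino is present.

\emph{Five or more states.} The constraint can now disappear. Take $U_{e4}=U_{e5}=0$, and let $\mu_{45}=-\mu_{54}$ be the only nonzero entries. Then $\mu_\odot=\mu_e=0$, while
\begin{equation}
\mu_\alpha^2=\left(|U_{\alpha4}|^2+|U_{\alpha5}|^2\right)|\mu_{45}|^2 .
\end{equation}
For $\alpha=\mu$ or $\tau$ this is unbounded as soon as the corresponding mixing is nonzero.

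\subsection{Dirac Neutrinos}
\label{sec:dir}

\emph{For $n$ Dirac neutrinos, the ceiling over the whole parameter space is}
\begin{equation}
K_D=\sum_{j:\,w_j>0}\frac{w_j}{P_j}.
\label{eq:KD}
\end{equation}
Indeed, each row of $\mu^D$ satisfies
\begin{equation}
\Big|\sum_j\mu^D_{ij}u_j\Big|^2\le K_D\sum_jP_j|\mu^D_{ij}|^2 ,
\label{eq:row}
\end{equation}
and summing over $i$ gives $\mu_u^2\le K_D\mu_\odot^2$. Equality holds for $\mu^D_{ij}=x_iu_j^*/P_j$ with any nonzero $x$. If some $P_j=0$ while $w_j>0$, there is no ceiling. For three neutrinos, Eq.~(\ref{eq:inputs}) gives
\begin{equation}
K_D^{(e)}=3,\qquad K_D^{(\mu)}=26.45-0.13\cos\delta,\qquad K_D^{(\tau)}=20.42+0.13\cos\delta .
\end{equation}

Table~\ref{tab:ceil} collects the limits. For three Dirac neutrinos they are stronger than the direct limits by a factor of about 20 for $\nu_\mu$ and $10^4$ for $\nu_\tau$. No assumption on the texture of $\mu^D$ is made. The matrices that saturate them satisfy all the direct limits by a wide margin.

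\begin{table}[t]
\caption{Largest ratio $\sqrt K=\mu_\alpha/\mu_\odot$, maximized over $\delta$, and the resulting 90\% C.L. limits. The first two rows are optimal. That unmixed sterile states give the Dirac values is shown in Sec.~\ref{sec:mimic}. The finite entries of the next two rows are upper bounds from Eqs.~(\ref{eq:four}) and (\ref{eq:count}).}
\label{tab:ceil}
\begin{tabular}{l|ccc|ccc}
\hline\hline
 &\multicolumn{3}{c|}{$\sqrt K$}&\multicolumn{3}{c}{Limit ($10^{-11}\mu_B$)}\\
Hypothesis&$\nu_e$&$\nu_\mu$&$\nu_\tau$&$\mu_e$&$\mu_\mu$&$\mu_\tau$\\ \hline
3 Majorana&1.40&1.73&1.71&0.88&1.09&1.08\\
3 Dirac, or $N\ge4$ Majorana (unmixed)&1.73&5.16&4.53&1.09&3.25&2.86\\
4 Majorana, any mixing&1.73&6.71&6.71&1.09&4.23&4.23\\
5 Majorana, any mixing&2&$\infty$&$\infty$&1.26&none&none\\ \hline
Direct searches&&&&2.9&68&$3.9\times10^4$\\
\hline\hline
\end{tabular}
\end{table}

These limits differ from those of fits that weight flavor cross sections by oscillation probabilities, as in \cite{DeRomeri}. Such a weighting amounts to $\mu_\odot^2=\sum_\alpha P_{e\alpha}\mu_\alpha^2$, which omits the flavor-off-diagonal elements of $S$. It would give $\mu_\mu/\mu_\odot\le P_{e\mu}^{-1/2}$, between $2.1$ and $2.4$. As a bound on a $\nu_\mu$ beam, this is weaker than the true ceiling for three Majorana neutrinos, and it can be violated by more than a factor of two by Dirac neutrinos.

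For electron neutrinos $w_i=P_i$, and the mixing parameters drop out:
\begin{equation}
\mu_e^2\le(N-1)\,\mu_\odot^2\quad(N\text{ Majorana}),\qquad
\mu_e^2\le n\,\mu_\odot^2\quad(n\text{ Dirac}).
\label{eq:count}
\end{equation}
The Dirac inequality follows from Eq.~(\ref{eq:KD}), and is an instance of the pinching inequality of quantum information theory \cite{Hayashi}. It is saturated when no $P_i$ vanishes.

The Majorana inequality follows from Eq.~(\ref{eq:merge}), whose $N-1$ terms are each at most one. It is saturated when exactly one $P_i$ vanishes. If two or more vanish, we use Eq.~(\ref{eq:row}) instead. It holds for any matrix and gives $K\le N-2$.

Thus $\mu_e^2/\mu_\odot^2>2$ would exclude three Majorana neutrinos. A ratio above 3 would exclude both three Dirac and four Majorana neutrinos. Unlike the test of \cite{FHM}, this requires neither a $\nu_\mu$ nor a $\nu_\tau$ beam.

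The three-flavor thresholds survive the leading solar matter effect. It replaces $P$ by $(w_1-\varepsilon,w_2+\varepsilon,w_3)$, with $\varepsilon>0$ of order $10^{-2}$ for $pp$ neutrinos. Note that $x/(x-\varepsilon)+y/(y+\varepsilon)\le2$ for $0\le\varepsilon\le(x-y)/2$. Apply this to Eq.~(\ref{eq:merge}) with $(x,y)=(w_1,w_2+w_3)$, and to Eq.~(\ref{eq:KD}) with $(x,y)=(w_1,w_2)$. Both thresholds then hold for all $\varepsilon\le0.18$.

\subsection{Majorana Neutrinos That Mimic Dirac Neutrinos}
\label{sec:mimic}

We now ask when a Majorana theory makes the same predictions as three Dirac neutrinos. Active--sterile oscillations would already distinguish the two, so we take the sterile states to be unmixed. We give the active states the same masses and mixing in both theories. Every source then delivers the same $\rho$ in both, and the comparison reduces to that of $S$, $\mu_{\rm pair}^2$ and $a$.

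\emph{Table~\ref{tab:mimic} lists all the values of $(S,a,\mu_{\rm pair}^2)$ that three active and $n_s$ sterile Majorana neutrinos can produce.}

\begin{table}[t]
\caption{Necessary and sufficient conditions on the observables of $N=3+n_s$ Majorana neutrinos. Here ``any'' means any positive semidefinite matrix, and $s_1\ge s_2\ge s_3$ are its eigenvalues.}
\label{tab:mimic}
\begin{tabular}{l|c|c|c}
\hline\hline
Hypothesis&Scattering, $S$&Conversion, $a$&Pair production, $\mu_{\rm pair}^2$\\ \hline
3 Majorana&$s_1=s_2,\ s_3=0$&$a=s_2$&$=s_1$\\
4 Majorana&any&$a=s_2$&$=s_1+s_3$\\
5 Majorana&any&$s_3\le a\le s_2$&$\ge s_1+s_2+s_3-a$\\
$\ge6$ Majorana&any&$0\le a\le s_2$&$\ge s_1+s_2+s_3-a$\\ \hline
3 Dirac&any&$a=0$&$=s_1+s_2+s_3$\\
\hline\hline
\end{tabular}
\end{table}

The first row follows from Eq.~(\ref{eq:AA}). The last column follows from the others and Eq.~(\ref{eq:pair}). This is because $c=0$ for $n_s\le1$, whereas for $n_s\ge2$ it takes any nonnegative value without affecting $S$ or $a$. It remains to find the allowed range of $a$ for given $S$ and $n_s\ge1$.

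The conditions on $a$ are necessary. On the two-dimensional subspace orthogonal to $\Lambda$, Eqs.~(\ref{eq:AA}) and (\ref{eq:S}) give $x^\dagger Sx\ge a\,x^\dagger x$. The min--max principle then implies $s_2\ge a$. (For $\Lambda=0$ this is trivial.) On the kernel of $D$, whose dimension is at least $3-n_s$, we have $x^\dagger Sx=x^\dagger A^\dagger Ax\le a\,x^\dagger x$. The same principle implies $s_{n_s+1}\le a$ for $n_s=1,2$.

The conditions are also sufficient. Work in the active basis in which $S=\diag(s_1,s_2,s_3)$. For $s_3\le a\le s_2$, choose $\phi$ such that $a=s_1\sin^2\phi+s_3\cos^2\phi$, and set
\begin{equation}
\Lambda=\begin{pmatrix}\sqrt{s_3}\cos\phi\\0\\ \sqrt{s_1}\sin\phi\end{pmatrix},\qquad
D=\begin{pmatrix}\sqrt{s_1}\cos\phi&0&\sqrt{s_3}\sin\phi\\ 0&\sqrt{s_2-a}&0\end{pmatrix}.
\label{eq:construct}
\end{equation}
Then $\Lambda^\dagger\Lambda=a$. The matrix $a\mathbf 1-\Lambda\Lambda^\dagger+D^\dagger D$ has diagonal entries
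\begin{equation}
a+(s_1-s_3)\cos^2\phi=s_1,\qquad a+(s_2-a)=s_2,\qquad a-(s_1-s_3)\sin^2\phi=s_3 .
\end{equation}
Its $13$ entry cancels between the last two terms, and its other entries vanish. It therefore equals $S$.

This construction uses two sterile states. For $a=s_2$ the second row of $D$ is zero, and one state is enough. For $0\le a<s_3$, take $\Lambda=(0,0,\sqrt a)^T$ and $D=\diag(\sqrt{s_1-a},\sqrt{s_2-a},\sqrt{s_3})$, which uses three. Further sterile states are accommodated by rows of zeros. Rotating back to the mass basis completes the proof.

Comparing the rows of Table~\ref{tab:mimic} with the Dirac row gives the smallest number of Majorana neutrinos that imitates a nonzero $\mu^D$:
\begin{itemize}
\item \emph{Scattering.} Four always suffice. Three suffice only if $s_1=s_2$ and $s_3=0$.
\item \emph{Scattering and pair production.} Five always suffice, by taking $c=a$. Four suffice only if $\mu^D$ has rank one, and three never do.
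\item \emph{Scattering, pair production, and no conversion into antineutrinos.} The number is $3+\operatorname{rank}\mu^D$, which is generically six.
\end{itemize}
In particular, the five-Majorana hypothesis considered in \cite{dG} contains an exact imitation of every three-Dirac theory. No set of scattering experiments can separate the two, even when combined with plasmon decay.

Four Majorana neutrinos instead obey two sum rules, $\mu_{\rm pair}^2=s_1+s_3$ and $a=s_2$. For example, the universal Dirac moment $\mu^D=\bar\mu\,\mathbf 1$ is reproduced in scattering by $\mu_{12}=\mu_{43}=\bar\mu$. That theory has $\mu_{\rm pair}^2=2\bar\mu^2$, compared with the Dirac value $3\bar\mu^2$. Adding a fifth state with $\mu_{45}=\bar\mu$ removes the difference.

One extra state suffices for scattering with any number $n$ of flavors. We use the theorem of Fan and Pall \cite{FanPall}: if $\ell_1\ge s_1\ge\ell_2\ge\dots\ge s_n\ge\ell_{n+1}$, any Hermitian $n\times n$ matrix with eigenvalues $s_i$ is the leading block of a Hermitian matrix $G$ with eigenvalues $\ell_i$. Choose $\ell=(s_1,s_1,s_3,s_3,\dots)$, ending with a single zero if $n$ is even. These numbers interlace as required. Write $G=W\diag(\ell)W^\dagger$. Let $J$ be block diagonal, with blocks $\sqrt{s_{2k-1}}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and a final zero if $n$ is even. Then $\mu=W^*JW^\dagger$ is antisymmetric and $\mu^\dagger\mu=G$. Hence $n+1$ Majorana neutrinos imitate $n$ Dirac neutrinos, although matching the numbers of parameters would require about $\sqrt2\,n$.

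\subsection{Future Measurements}
\label{sec:future}

Consider the benchmark of \cite{dG}, a $\nu_\mu$ experiment sensitive to $\mu_\mu>2\times10^{-11}\mu_B$. Table~\ref{tab:ceil} shows what it can find.

For three Majorana neutrinos, its sensitivity must improve to below $1.1\times10^{-11}\mu_B$ before a discovery is possible. For three Dirac neutrinos, the discovery window is $(2-3.25)\times10^{-11}\mu_B$. One unmixed sterile Majorana neutrino opens exactly the same window. A solar limit of about $3.9\times10^{-12}\mu_B$ would close it in both cases, and one of about $3.0\times10^{-12}\mu_B$ would close it for four Majorana neutrinos with any mixing. A signal above $4.3\times10^{-11}\mu_B$ would require at least five light Weyl fermions together with active--sterile mixing.

If several experiments see a signal, the three-Majorana hypothesis can be tested completely. Let $\rho_1,\dots,\rho_k$ be the incoming states of $k\le4$ experiments, one of which is solar. \emph{The numbers $m_1,\dots,m_k$ are the squared effective moments of some theory of three Majorana neutrinos if and only if}
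\begin{equation}
\sum_ly_lm_l\ge0\quad\text{for all real }y_l\text{ with}\quad\sum_ly_l\ge\lambda_{\max}\Big(\sum_ly_l\rho_l\Big),
\label{eq:test}
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue.

The reason is as follows. By Eq.~(\ref{eq:AA}), $m_l=\Lambda^\dagger H_l\Lambda$ with $H_l=\mathbf 1-\rho_l$. The condition on $y$ says that $\sum_ly_lH_l$ is positive semidefinite, so it describes the dual cone of the set of attainable $m$. A closed convex cone is the dual of its dual. It is therefore enough to show that the attainable set is closed and convex.

Label the solar experiment $l=1$. The matrix $H_1$ is positive definite because every $P_i<1$. With $z=H_1^{1/2}\Lambda$ and $H_l'=H_1^{-1/2}H_lH_1^{-1/2}$, the attainable set is the cone over
\begin{equation}
\left\{\left(1,\ z^\dagger H_2'z,\dots,z^\dagger H_k'z\right):\ z\in\mathbb C^3,\ \|z\|=1\right\}.
\end{equation}
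This set is compact. It is convex by the theorem of Au-Yeung and Poon \cite{AYP,AYT}: for three Hermitian matrices $B_1,B_2,B_3$ of size at least three, the points $(z^\dagger B_1z,z^\dagger B_2z,z^\dagger B_3z)$ with $\|z\|=1$ form a convex set. The cone over it is thus closed and convex, as required.

Equation~(\ref{eq:test}) is therefore a complete test for the four quantities $(\mu_e,\mu_\mu,\mu_\tau,\mu_\odot)$. The weights $(1,1,-1,0)$ and their flavor permutations give the triangle inequalities of \cite{FHM}. The three-Majorana ceilings of Sec.~\ref{sec:maj} are other members of the family. The weights $(1,1,0,-1)$ are admissible because $\rho_e+\rho_\mu-\rho_\odot\le\mathbf 1$, and they give
\begin{equation}
\mu_\odot^2\le\mu_e^2+\mu_\mu^2 .
\end{equation}
For three Majorana neutrinos, a solar signal thus guarantees a moment of at least $\mu_\odot/\sqrt2$ in a reactor or a $\nu_\mu$ experiment. Dirac neutrinos with $S\propto\rho_\tau$ give a solar signal and nothing in either.

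\section{Conclusions}
\label{sec:conc}

Solar neutrino scattering limits the dipole signal of other neutrino sources by an amount that depends on the number and the nature of the light states. We computed this amount exactly, in Eq.~(\ref{eq:M}) for Majorana neutrinos and in Eq.~(\ref{eq:KD}) for Dirac neutrinos. The exception for extra light neutrinos in the conclusion of \cite{dG} now has a precise form. Unmixed sterile Majorana states raise the ceiling exactly to the Dirac value. One mixed state keeps it finite, and two can remove it. For electron neutrinos the ceiling always survives, and the ratio $\mu_e^2/\mu_\odot^2$ gives a lower bound on the number of light fermions.

We also classified the observables of three active and any number of sterile Majorana neutrinos. Scattering experiments can exclude three Majorana neutrinos, and Eq.~(\ref{eq:test}) gives all the ways in which a solar experiment and up to three others can do so. They cannot separate three Dirac neutrinos from four Majorana neutrinos. That requires pair production or conversion into antineutrinos, and of these two only conversion can separate three Dirac from five Majorana neutrinos.

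These results have a limited scope in three respects. They assume that all states are light compared with the energies involved, so they do not cover upscattering into heavy sterile neutrinos. They concern dipole interactions only, so mass effects such as neutrinoless double beta decay can still distinguish theories that we find equivalent. Finally, they do not strengthen the solar limit itself, or the three-neutrino bounds on individual matrix elements that follow from it \cite{dG}. They give the strongest consequences of that limit for other scattering experiments.

\end{document}
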